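# The carré du champ identity, Harnack inequality and spectral gap for reaction–diffusion equations with multiplicative white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the carré du champ identity of Cerrai and Da Prato for any continuous, one-sided Lipschitz reaction term and any nondegenerate Lipschitz noise coefficient $g$. No differentiability or growth condition on the reaction term is needed. For $g=g(u)$, the domain of the Kolmogorov operator is an algebra if and only if $g$ is bounded. For bounded $g$ we prove Wang's Harnack inequality with power. If the drift is also dissipative at infinity, the semigroup is hypercontractive and compact at every positive time, and the invariant measure satisfies a Latała–Oleszkiewicz inequality. In particular, the Poincaré inequality and the spectral gap hold for every odd-degree polynomial with negative leading coefficient, with no smallness assumption.

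## 1. Introduction

### 1.1 Setting

Let $E=C_0([0,1])$ and $H=L^2(0,1)$, and write $|\cdot|_q$ for the norm of $L^q(0,1)$. Let $A$ be the Dirichlet Laplacian, $S_t=e^{tA}$, and $W$ a cylindrical Wiener process on $H$. We consider

$$du=(Au+F(u))\,dt+G(u)\,dW,\qquad u_0=x\in E. \tag{1.1}$$

Here $F(x)(\xi)=f(\xi,x(\xi))$, and $G(x)$ is multiplication by $g(\xi,x(\xi))$. We always assume:

**(H)** The functions $f,g:[0,1]\times\mathbb R\to\mathbb R$ are continuous, and $\beta:=\inf|g|>0$. There are $\lambda,L\ge0$ such that, for $r>s$,
$$f(\xi,r)-f(\xi,s)\le\lambda(r-s),\qquad |g(\xi,r)-g(\xi,s)|\le L(r-s).$$

Some results also use the following conditions.

**(B)** $g$ is bounded. We then put $\kappa=\sup|g|/\beta$.

**(D)** There are a bounded measurable function $\ell$ and constants $c_0,\alpha>0$ such that
$$f(\xi,r)\operatorname{sgn}r\le\ell(\xi)|r|+c_0,\qquad \int_0^1(w'^2-\ell w^2)\ge\alpha|w|_2^2\quad(w\in H^1_0).$$

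Condition (D) holds whenever $\limsup_{|r|\to\infty}\sup_\xi f(\xi,r)/r<\pi^2$. This threshold is sharp: for $f=\pi^2r$ and $g=1$ the first Fourier mode is a Brownian motion, so there is no invariant probability measure.

Under (H), equation (1.1) has a unique mild solution $u^x$ (Lemma 4). Put $P_t\varphi(x)=\mathbb E\varphi(u^x_t)$. On the space $C_b(E)$ of bounded continuous functions, the Kolmogorov operator is defined by $(\gamma-\mathcal K)^{-1}=\int_0^\infty e^{-\gamma t}P_t\,dt$. Equivalently, $\varphi\in D(\mathcal K)$ and $\mathcal K\varphi=\psi$ if and only if $\varphi,\psi\in C_b(E)$ and $P_t\varphi-\varphi=\int_0^tP_s\psi\,ds$ pointwise for all $t$.

### 1.2 Previous results

*The identity.* The main theorem of Cerrai and Da Prato [CD, Theorem 7.2] asserts that $\varphi\in D(\mathcal K)$ implies $\varphi^2\in D(\mathcal K)$ and
$$\mathcal K\varphi^2=2\varphi\,\mathcal K\varphi+\sum_k\langle G(\cdot)e_k,D\varphi\rangle^2, \tag{1.2}$$
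where $e_k=\sqrt2\sin(k\pi\,\cdot)$. In addition to (H), they assume that $f,g$ are $C^2$ in $r$, that $f$ and its derivatives grow polynomially, and a condition linking the growth of $g$ to $f$. All references to statements in [CD] are to the arXiv version of December 2012. Additive noise was treated in [DDG].

*Inequalities for the invariant measure.* In [CD, Section 8], the Poincaré inequality and the spectral gap are obtained under (B) and the global condition $A+F'\le-\alpha$, with $\alpha$ large enough. That condition implies (D), with $\ell=\sup_r\partial_rf$.

Shang and Zhang [SZ] recently proved Talagrand's inequality $T_2$, which implies a Poincaré inequality. They allow degenerate $g$, but require global dissipativity above a threshold depending on $L$. Neither result covers $f(r)=Kr-r^3$ with $K\ge\pi^2$. For finite-dimensional nonreversible diffusions that are dissipative only at infinity, see [MW, HKMR].

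*Harnack inequalities.* Wang's inequality with power [W1] is known for additive noise (see [Li] and its references). For sufficiently large powers it is known for finite-dimensional multiplicative noise [W2] and for SPDEs in which $G(x)-G(y)$ is Hilbert–Schmidt [Z]. The last condition excludes multiplicative white noise. For that case the best result I know is the weaker log-Harnack inequality of Wang and Zhang [WZ], proved for Lipschitz coefficients; see also [X].

### 1.3 New results

**Theorem 1.** Assume (H), and let $\varphi\in D(\mathcal K)$.

**(a)** $\varphi$ is Fréchet differentiable on $E$. Its derivative $D\varphi(x)$ is integration against a function $\nabla\varphi(x)$, and
$$\sup_{x\in E}|\nabla\varphi(x)|_\infty\le C(\|\varphi\|_\infty+\|\mathcal K\varphi\|_\infty).$$
The map $\nabla\varphi:E\to H$ is Hölder continuous on bounded sets.

**(b)** Put $\Gamma\varphi(x)=|G(x)\nabla\varphi(x)|_2^2$, which by Parseval's identity is the series in (1.2). The martingale $M_t=\varphi(u_t^x)-\varphi(x)-\int_0^t\mathcal K\varphi(u_s^x)\,ds$ has bracket $\int_0^t\Gamma\varphi(u^x_s)\,ds$, and
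$$P_t\varphi^2-\varphi^2=\int_0^tP_s\big(2\varphi\,\mathcal K\varphi+\Gamma\varphi\big)\,ds. \tag{1.3}$$

**(c)** Under (B), $D(\mathcal K)$ is an algebra and (1.2) holds.

**(d)** If $\sup_r\inf_\xi|g(\xi,r)|=\infty$, then $\varphi^2\in D(\mathcal K)$ only if $\varphi$ is constant.

The domain contains nonconstant functions, since $\gamma(\gamma-\mathcal K)^{-1}\psi\to\psi$ pointwise as $\gamma\to\infty$. So for $g=g(r)$ it is an algebra exactly when $g$ is bounded.

Part (d) also corrects [CD, Theorem 7.2]. The hypotheses there allow $f=-r^3$ and $g=\sqrt{1+r^2}$, for which the assertion $\varphi^2\in D(\mathcal K)$ fails. The form of the identity that remains true for unbounded $g$ is (1.3).

**Theorem 2.** Assume (H) and (B). There is $C_H=C_H(\lambda,L,\beta)$ such that for all $p>\kappa^2$, $t>0$, $x,y\in E$ and bounded Borel $\varphi\ge0$,
$$(P_t\varphi(y))^p\le P_t\varphi^p(x)\,\exp\Big(\frac{C_H\,p}{p-\kappa^2}\,\frac{|x-y|_2^2}{t\wedge1}\Big).$$

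**Theorem 3.** Assume (H), (B) and (D). Then $P_t$ has a unique invariant probability measure $\mu$. Write $\|\cdot\|_r$ for the norm of $L^r(\mu)$, and put $\mathcal E(\varphi)=\int|D\varphi|_{E^*}^2\,d\mu$.

**(a)** For every $t>0$, $P_t$ is compact on $L^2(\mu)$, and $\|P_t\|_{r\to2}=1$ for some $r=r(t)<2$.

**(b)** There are $\rho,\theta>0$ such that for all $\varphi\in C^1_b(E)$ and $1\le r<2$,
$$\operatorname{Var}_\mu\varphi\le\rho\,\mathcal E(\varphi),\qquad \|\varphi\|_2^2-\|\varphi\|_r^2\le\rho\,(2-r)^\theta\,\mathcal E(\varphi). \tag{1.4}$$

**(c)** For all $\varphi\in L^2(\mu)$, $\operatorname{Var}_\mu(P_t\varphi)\le e^{-\beta^2t/\rho}\operatorname{Var}_\mu\varphi$. The generator on $L^2(\mu)$ has compact resolvent.

**(d)** The set $\{\varphi\in C_b^1(E):\|\varphi\|_2^2+\mathcal E(\varphi)\le1\}$ is relatively compact in $L^2(\mu)$.

The second inequality in (1.4) is the Latała–Oleszkiewicz inequality [LO]. It interpolates between the Poincaré inequality ($\theta=0$) and the logarithmic Sobolev inequality ($\theta=1$). Part (d) shows that the space $W^{1,2}(E,\mu)$ constructed in [CD] embeds compactly in $L^2(\mu)$. To my knowledge these two statements and part (a) are new even under the hypotheses of [CD].

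I do not prove the case $\theta=1$, the inequality $T_2$, or Theorem 2 for $p\le\kappa^2$.

The main idea is in the proof of Theorem 2. The usual coupling by change of measure [ATW, W2] needs exponential moments of the coupling drift, which are obtained from an Itô formula that is unavailable here. We instead couple *controlled* solutions in the Boué–Dupuis formula, so that the control cancels from their difference. Second moments then suffice. The use of this formula for functional inequalities goes back to Borell and Lehec [Le].

## 2. Preliminaries

Constants may depend on $f$, $g$ and a time horizon $T$. In Lemma 5 and Section 3 they depend on $f$ only through $\lambda$. For a path $z$, put $z_t^*=\sup_{s\le t}|z_s|_\infty$.

The Dirichlet heat kernel satisfies $\int p_t(\xi,\zeta)^2d\zeta\le Ct^{-1/2}$. Identifying a function $\sigma$ with multiplication by $\sigma$, we get
$$\|S_t\|_{L^1\to L^2}+\|S_t\|_{L^2\to L^\infty}\le Ct^{-1/4},\qquad \|S_t\sigma\|_{HS}^2\le Ct^{-1/2}|\sigma|_2^2. \tag{2.1}$$

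We use Gronwall's lemma also in its singular form. If $e\ge0$ is bounded on $[0,T]$ and $e(t)\le Kt^{\gamma}+C\int_0^t(t-s)^{-1/2}e(s)\,ds$ with $\gamma>-1$, then $e(t)\le C'Kt^\gamma$.

For a predictable field $\sigma$, let $Z[\sigma]_t=\int_0^tS_{t-s}\sigma_s\,dW_s$. Then
$$\mathbb E\,(Z[\sigma]^*_t)^{10}\le Ct\int_0^t\sup_\xi\mathbb E|\sigma_s(\xi)|^{10}\,ds, \tag{2.2}$$
$$\|Z[\sigma]^*_1\|_{L^q(\Omega)}\le C\sqrt q\,\sup|\sigma|\qquad(q\ge10). \tag{2.3}$$

Both follow by factorization. Write $Z[\sigma]_t=c\int_0^t(t-s)^{-4/5}S_{t-s}Y_s\,ds$, where $Y_s=\int_0^s(s-r)^{-1/5}S_{s-r}\sigma_r\,dW_r$. Hölder's inequality and $\|S_t\|_{L^{10}\to L^\infty}\le Ct^{-1/20}$ give $(Z[\sigma]_t^*)^{10}\le Ct^{1/2}\int_0^t|Y_s|_{10}^{10}\,ds$. Burkholder's inequality gives
$$\|Y_s(\xi)\|_{L^q(\Omega)}^2\le Cq\int_0^s(s-r)^{-9/10}\sup_\zeta\|\sigma_r(\zeta)\|^2_{L^q(\Omega)}\,dr.$$
Young's convolution inequality now yields (2.2), and Minkowski's inequality yields (2.3).

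**Lemma 4.** Under (H), equation (1.1) has a pathwise unique mild solution with continuous paths in $E$. The map $x\mapsto u^x$ is Lipschitz from $E$ to $L^{10}(\Omega;C([0,T];E))$, and for $t\le T$,
$$(u^x)_t^*\le C\big(1+|x|_\infty+Z[G(u^x)]^*_t\big). \tag{2.4}$$
There are functions $f_n$, globally Lipschitz in $r$ and satisfying (H) with the same $\lambda$, whose solutions converge to $u^x$ in that space.

*Proof.* We use the deterministic solution map, following an idea of Salins [Sa]. Let $z,\tilde z,u,\tilde u\in C([0,T];E)$ satisfy
$$u_t=z_t+\int_0^tS_{t-s}F(u_s)\,ds$$
and the same equation for $(\tilde u,\tilde z,\tilde F)$. Put $\delta=(z-\tilde z)^*_T$ and $\varepsilon=(F(\tilde u)-\tilde F(\tilde u))^*_T$. We claim that
$$(u-\tilde u)^*_T\le e^{\lambda T}(2\delta+T\varepsilon). \tag{2.5}$$

The function $v=(u-z)-(\tilde u-\tilde z)$ solves $\partial_tv=Av+F(u)-\tilde F(\tilde u)$, with $v_0=0$. Let $m'=\lambda(m+\delta)+\varepsilon$ and $m(0)=\delta$. Where $v>m$ we have $0<u-\tilde u\le v+\delta$, so $F(u)-\tilde F(\tilde u)\le\lambda(v-m)+m'$. Testing with $(v-m)^+\in H_0^1$ and applying Gronwall's lemma gives $v\le m$. Likewise $v\ge-m$, and (2.5) follows.

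Define $f_n$ by mollifying $f(\xi,(-n)\vee r\wedge n)$ in $r$ at scale $1/n$. Then $f_n\to f$ locally uniformly. Let $\Lambda_nz$ be the solution of the deterministic equation with $f_n$.

Comparison with $(\tilde u,\tilde z,\tilde F)=(0,0,0)$ gives $(\Lambda_nz)_t^*\le C(1+z_t^*)$, uniformly in $n$. By (2.5), $\Lambda_nz$ is then a Cauchy sequence. Its limit $\Lambda z$ is the unique solution with $f$, and $\Lambda$ is nonanticipating and Lipschitz.

Equation (1.1) reads $u=\Lambda(S_\cdot x+Z[G(u)])$, which gives (2.4). Existence, uniqueness (also up to a stopping time) and Lipschitz dependence follow from (2.2) by Picard iteration and Gronwall's lemma.

Finally, put $z=S_\cdot x+Z[G(u)]$. The solution $u^n$ with drift $f_n$ satisfies
$$(u^n-u)^*_t\le C\,Z[G(u^n)-G(u)]_t^*+(\Lambda_nz-\Lambda z)_T^*.$$
The last term tends to zero in $L^{10}(\Omega)$ by dominated convergence. Apply (2.2) and Gronwall's lemma once more. ∎

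In particular, $P_t$ is a stochastically continuous Feller Markov semigroup on $E$.

**Lemma 5.** Let $b_1\le\lambda$ and $|b_2|\le L$ be bounded predictable fields. Let $k\in L^2(\Omega\times[0,T];H)$ be predictable, and let
$$d\eta=(A\eta+b_1\eta+k)\,dt+b_2\eta\,dW,\qquad\eta_0=h\in E.$$
Then, for $t\le T$ and with $C=C(\lambda,L,T)$,
$$\mathbb E|\eta_t|_2^2\le C\min\{|h|_2^2,\ t^{-1/2}|h|_1^2\}+Ct\,\mathbb E\int_0^t|k_s|_2^2\,ds. \tag{2.6}$$
If $k=0$, then also $\mathbb E|\eta_t|_\infty^2\le Ct^{-1/2}|h|_2^2$.

*Proof.* First, $h\ge0$ and $k\ge0$ imply $\eta\ge0$. We recall the argument of [DP]. Replace $W$ by its projection $\Pi_NW$ on the first $N$ modes. The solution $\eta^N$ is then a variational solution, and Itô's formula for its negative part gives
$$\mathbb E|(\eta^N_t)^-|_2^2\le2(\lambda+NL^2)\int_0^t\mathbb E|(\eta^N_s)^-|_2^2\,ds.$$
Thus $\eta^N\ge0$. The quantity $\mathbb E\int_0^t\|S_{t-s}(b_2\eta)_s(I-\Pi_N)\|_{HS}^2\,ds$ tends to zero boundedly on $[0,T]$. Gronwall's lemma therefore gives $\mathbb E|\eta_t^N-\eta_t|_2^2\to0$.

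Now let $\bar\eta\ge0$ solve the equation with $(\lambda,|k|,|h|)$ in place of $(b_1,k,h)$. Then $\bar\eta\mp\eta$ solves the original linear equation with nonnegative initial value and forcing $(\lambda-b_1)\bar\eta+|k|\mp k\ge0$. Hence $|\eta|\le\bar\eta$. By (2.1),
$$\mathbb E|\bar\eta_t|_2^2\le C\big|S_t|h|\big|_2^2+Ct\,\mathbb E\int_0^t|k_s|_2^2\,ds+C\int_0^t(t-s)^{-1/2}\,\mathbb E|\bar\eta_s|_2^2\,ds.$$
Gronwall's lemma and (2.1) give (2.6).

Let $k=0$, and put $n(t)=\sup_\xi\|\bar\eta_t(\xi)\|^2_{L^{10}(\Omega)}$. Burkholder's inequality gives
$$n(t)\le Ct^{-1/2}|h|_2^2+C\int_0^t(t-s)^{-1/2}n(s)\,ds,$$
so $n(t)\le Ct^{-1/2}|h|_2^2$. Restart the mild equation for $e^{-\lambda s}\bar\eta_s$ at time $t/2$. By (2.1), (2.2) and (2.6) for $\bar\eta$,
$$\mathbb E|\bar\eta_t|_\infty^2\le Ct^{-1/2}\,\mathbb E|\bar\eta_{t/2}|_2^2+C\sup_{[t/2,t]}n\le Ct^{-1/2}|h|_2^2.\qquad∎$$

For Lipschitz $f$, the difference of two solutions satisfies such a linear equation, with difference quotients as coefficients. Passing to the limit by Lemma 4, we obtain under (H)
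$$\mathbb E|u_t^x-u_t^y|_\infty^2\le Ct^{-1/2}|x-y|_2^2\qquad(t\le T). \tag{2.7}$$

## 3. Coupling controlled solutions

A *controlled solution from $x$* is a pair $(v,a)$. Here $a$ is predictable with $\mathbb E\int_0^t|a_s|_2^2\,ds<\infty$, and $v$ is a continuous adapted mild solution of
$$dv=(Av+F(v)+G(v)a)\,ds+G(v)\,dW,\qquad v_0=x.$$

For a bounded Borel functional $\Psi$ of $W$, the Boué–Dupuis formula [BD, Theorem 3.6] states that
$$\log\mathbb Ee^{\Psi(W)}=\sup_a\mathbb E\Big[\Psi\Big(W+\int_0^\cdot a\Big)-\frac12\int_0^t|a_s|_2^2\,ds\Big].$$
The supremum may be restricted to controls for which $\int_0^t|a_s|_2^2\,ds$ is bounded. For such controls, Girsanov's theorem and pathwise uniqueness identify $v$ with the solution map evaluated at $W+\int_0^\cdot a$. A general controlled solution reduces to this case by stopping $a$ when its energy reaches $n$. Hence, for bounded Borel $\psi$,
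$$\log P_te^\psi(x)=\sup_{(v,a)\text{ from }x}\mathbb E\Big[\psi(v_t)-\frac12\int_0^t|a_s|_2^2\,ds\Big]. \tag{3.1}$$

**Lemma 6.** Assume (H), with $f$ globally Lipschitz in $r$, and let $t\le1$. For every controlled solution $(v,a)$ from $y$ there is a controlled solution $(w,a')$ from $x$ such that
$$w_t=v_t,\qquad a'=G(w)^{-1}G(v)a+j,$$
where
$$\mathbb E\int_0^t|j_s|_2^2\,ds\le C(\lambda,L,\beta)\min\Big\{\frac{|x-y|_2^2}{t},\ \frac{|x-y|_1^2}{t^{3/2}}\Big\}.$$
If $g$ is unbounded, we assert this only for $a=0$.

*Proof.* Put $\chi_s=1-s/t$, and solve
$$d\eta=\Big(A\eta+\frac{F(v+\chi\eta)-F(v)}{\chi}\Big)ds+\frac{G(v+\chi\eta)-G(v)}{\chi}\,dW,\qquad\eta_0=x-y.$$
The coefficients are predictable, vanish at $\eta=0$, and are pointwise Lipschitz in $\eta$, uniformly in $s<t$ and in the sample point. So there is a continuous solution on all of $[0,t]$. It satisfies the equation of Lemma 5 with $k=0$, where $b_1,b_2$ are difference quotients of $f,g$.

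Set $w=v+\chi\eta$. Then $w_0=x$, $w_t=v_t$, and
$$dw=\big(Aw+F(w)+G(v)a-\eta/t\big)\,ds+G(w)\,dW.$$
Take $j=-t^{-1}G(w)^{-1}\eta$ and apply (2.6). ∎

**Proof of Theorem 2.** First let $f$ be Lipschitz and $t\le1$. In Lemma 6, the Cauchy–Schwarz inequality gives
$$|a'|_2^2\le(\kappa|a|_2+|j|_2)^2\le p|a|_2^2+\frac p{p-\kappa^2}|j|_2^2.$$
Apply (3.1) to $p\psi$ and the pair $(w,a')$:
$$\log P_te^{p\psi}(x)\ge p\,\mathbb E\Big[\psi(v_t)-\frac12\int_0^t|a_s|_2^2\,ds\Big]-\frac{C_H\,p}{p-\kappa^2}\,\frac{|x-y|_2^2}t.$$
Taking the supremum over $(v,a)$ from $y$ proves the inequality for $\varphi=e^\psi$.

Lemma 4 extends it to all $f$ satisfying (H), for continuous $\varphi\ge0$. Approximation in $L^p(P_t(x,\cdot)+P_t(y,\cdot))$ extends it to Borel $\varphi$. For $t>1$, apply the case $t=1$ to $P_{t-1}\varphi$ and use Jensen's inequality. ∎

Taking $a=0$ in the same argument gives, under (H) alone,
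$$P_t\psi(y)\le\log P_te^\psi(x)+Ct^{-3/2}|x-y|_1^2\qquad(t\le1).$$
The last term therefore bounds the relative entropy of $P_t(y,\cdot)$ with respect to $P_t(x,\cdot)$. By Pinsker's inequality and the semigroup law, for bounded Borel $\psi$,
$$|P_t\psi(x)-P_t\psi(y)|\le C(t\wedge1)^{-3/4}\|\psi\|_\infty|x-y|_1\qquad(t>0). \tag{3.2}$$

The next estimate is a local hypercontractivity inequality in the sense of [BBG]. Its proof combines Theorem 2 with the dual form of a finite-time transport inequality (compare [KS]).

**Lemma 7.** Assume (H) and (B), and put $p=2\kappa^2$. For every $T\ge1$ there is $c\in(0,1]$ such that, for $0<\tau\le T$ and bounded Borel $\varphi\ge0$,
$$P_{c\tau}\big((P_\tau\varphi)^{2p}\big)\le\big(P_{(1+c)\tau}\varphi^p\big)^2.$$

*Proof.* We may assume $\inf\varphi>0$. The functions $U_1=p\log P_\tau\varphi$ and $U_2=\log P_\tau\varphi^p$ are bounded, and they are continuous by (3.2). By Theorem 2,
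$$U_1(y)\le U_2(z)+K\tau^{-1}|y-z|_2^2,\qquad K=2C_HT.$$

Keep $U_1,U_2$ fixed and consider the equation with drift $f_n$. Let $u$ be its solution from $x$, and let $(v,a)$ be a controlled solution from $x$. Lemma 5, with $h=0$ and $k=G(v)a$, gives
$$\mathbb E|v_s-u_s|_2^2\le C_1s\,\mathbb E\int_0^s|a_r|_2^2\,dr\qquad(s\le T),$$
with $C_1$ independent of $n$. Take $c=\min\{1,1/(4KC_1)\}$ and $s=c\tau$. Then
$$\mathbb E\Big[2U_1(v_s)-\frac12\int_0^s|a_r|_2^2\,dr\Big]\le2\,\mathbb EU_2(u_s).$$
Apply (3.1) and let $n\to\infty$. We get $\log P_se^{2U_1}\le2P_sU_2$. Finally, $P_sU_2\le\log P_{s+\tau}\varphi^p$ by Jensen's inequality. ∎

## 4. Proof of Theorem 1

We cannot differentiate the equation. Instead we freeze the noise coefficient for a short time and estimate finite differences, a device used for densities in [FP, DR].

Normalize $\varphi$ so that $\|\varphi\|_\infty+\|\mathcal K\varphi\|_\infty\le1$. Since $\varphi=\int_0^\infty e^{-t}P_t(\varphi-\mathcal K\varphi)\,dt$, estimate (3.2) gives
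$$|\varphi(x)-\varphi(y)|\le C|x-y|_1\le C|x-y|_2. \tag{4.1}$$

Let $B_R$ be the closed ball of radius $R$ in $E$. In Steps 1–4 we take $t\le1$. Let $v^x$ be the solution of (1.1) with $f=0$, and define the Gaussian process
$$N_t^x=\int_0^tS_{t-s}G(S_sx)\,dW_s.$$
For $x\in B_R$, estimate (2.2) and Lemma 4 give
$$\mathbb P\Big(Z[G(u^x)]_t^*\vee Z[G(v^x)]_t^*\vee(N^x)_t^*\ge1\Big)\le C_Rt^2. \tag{4.2}$$

**Step 1. Continuity in a weak norm.** Let $x\in B_R$, and let $\tau$ be the first time at which $|Z[G(u^x)]|_\infty$ reaches $1$. By (2.4), $|F(u^x_s)|_\infty\le C_R$ for $s\le\tau\wedge1$. So $e(t)=\mathbb E\,1_{\{t<\tau\}}|u^x_t-v^x_t|_2^2$ satisfies
$$e(t)\le C_Rt^2+C\int_0^t(t-s)^{-1/2}e(s)\,ds.$$
Thus $e(t)\le C_Rt^2$. Together with (4.1) and (4.2), this gives
$$\|\varphi(u_t^x)-\varphi(v_t^x)\|_{L^2(\Omega)}\le C_Rt. \tag{4.3}$$
Since $|P_t\varphi-\varphi|\le t$, it follows that $|\varphi(x)-\mathbb E\varphi(v_t^x)|\le C_Rt$.

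Define $|h|_-=|(-A)^{-1/6}h|_2$. Then $|S_th|_2\le Ct^{-1/6}|h|_-$, so the mild equation and Gronwall's lemma give $\mathbb E|v_t^x-v_t^y|_2^2\le Ct^{-1/3}|x-y|_-^2$. Therefore
$$|\varphi(x)-\varphi(y)|\le C_R\big(t+t^{-1/6}|x-y|_-\big)\qquad(x,y\in B_R).$$
Choosing $t=|x-y|_-^{6/7}$ when this is at most $1$, and using $|\varphi|\le1$ otherwise, we obtain
$$|\varphi(x)-\varphi(y)|\le C_R|x-y|_-^{6/7}\qquad(x,y\in B_R). \tag{4.4}$$

**Step 2. Gaussian approximation.** Let $x,y\in B_R$ with $|x-y|_2\le t^{1/4}$. By (2.1), $\mathbb E|v_s^y-S_sx|_2^2\le C_Rt^{1/2}$ for $s\le t$. Also,
$$\|(-A)^{-1/6}S_t\sigma\|_{HS}^2=\sum_k(\pi k)^{-2/3}e^{-2\pi^2k^2t}|\sigma e_k|_2^2\le Ct^{-1/6}|\sigma|_2^2.$$
Since $v_t^y-S_ty-N_t^x=Z[G(v^y)-G(S_\cdot x)]_t$, the Itô isometry gives
$$\mathbb E|v_t^y-S_ty-N_t^x|_-^2\le C_Rt^{4/3}.$$
By (4.2), both $v_t^y$ and $S_ty+N_t^x$ lie in $B_{R+1}$ outside an event of probability at most $C_Rt^2$. Now (4.3), (4.4) and Jensen's inequality yield
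$$\|\varphi(u_t^y)-\varphi(S_ty+N_t^x)\|_{L^2(\Omega)}\le C_Rt^{4/7}. \tag{4.5}$$
What matters below is that $4/7>1/2$.

**Step 3. Differentiability.** Fix $x\in B_R$ and $h\in E$ with $0<|h|_\infty\le1$. Put $\Phi(y)=\mathbb E\varphi(S_ty+N_t^x)$.

Shifting $W$ by $\int_0^\cdot t^{-1}G(S_sx)^{-1}S_sh\,ds$ changes $N_t^x$ into $N_t^x+S_th$. This shift has squared Cameron–Martin norm at most $|h|_2^2/(\beta^2t)$. The two laws are therefore at total variation distance at most $C|h|_2t^{-1/2}$.

Test them against $z\mapsto\varphi(S_tx+z)-\varphi(S_tx-S_th+z)$, which is bounded by $C|h|_2$. This gives
$$|\Phi(x+h)-2\Phi(x)+\Phi(x-h)|\le C|h|_2^2\,t^{-1/2}.$$
Take $t=|h|_2^{28/15}$, so that $|h|_2\le t^{1/4}$. By (4.5), $|\Phi-\varphi|\le C_Rt^{4/7}$ at the points $x$ and $x\pm h$. Hence
$$|\varphi(x+h)-2\varphi(x)+\varphi(x-h)|\le C_R|h|_2^{16/15}. \tag{4.6}$$

For any $h\in E$, consecutive terms of the sequence $2^n(\varphi(x+2^{-n}h)-\varphi(x))$ differ by $O(2^{-n/15})$, by (4.6). So the sequence has a limit $d(x,h)$. Summing the differences gives
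$$|\varphi(x+h)-\varphi(x)-d(x,h)|\le C_R|h|_\infty^{16/15}\qquad(x\in B_R,\ |h|_\infty\le1). \tag{4.7}$$

Applying (4.6) to the points $x+2^{-n}h$, $x+2^{-n}k$ and their midpoint shows that $d(x,\cdot)$ is additive. By (4.1), $|d(x,h)|\le C|h|_1$. Thus $d(x,\cdot)$ is linear and is represented by a function $\nabla\varphi(x)$ with $|\nabla\varphi(x)|_\infty\le C$. By (4.7) it is the Fréchet derivative.

Let $x,y\in B_R$ and $|h|_\infty\le|x-y|_\infty\le1/2$. Expanding $\varphi(y+h)-\varphi(y)$ by (4.7), once around $x$ and once around $y$, gives
$$|\nabla\varphi(x)-\nabla\varphi(y)|_1\le C_R|x-y|_\infty^{1/15}.$$
Since $|\cdot|_2^2\le|\cdot|_1|\cdot|_\infty$, part (a) follows. In particular, $\Gamma\varphi$ is continuous on $E$ and $\Gamma\varphi(x)\le C(1+|x|_2^2)$.

**Step 4. The short-time variance.** Let $m_t(x)=\mathbb EM_t^2$, for the martingale started from $x$. We show that
$$m_t/t\to\Gamma\varphi\quad\text{uniformly on compact subsets of }E\text{ as }t\downarrow0. \tag{4.8}$$

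It suffices to consider sequences $t_n\downarrow0$ and $x_n\to x$ in $E$. Put $Y_n=S_{t_n}x_n+N_{t_n}^{x_n}$. Then $Y_n\to x$ in probability in $E$. Since $M$ is centered, (4.5) gives
$$m_{t_n}(x_n)^{1/2}=(\operatorname{Var}\varphi(Y_n))^{1/2}+O(t_n^{4/7}).$$

Write $\varphi=\langle\nabla\varphi(x),\cdot\rangle+\psi$. For the linear part,
$$\operatorname{Var}\langle\nabla\varphi(x),Y_n\rangle=\int_0^{t_n}|G(S_sx_n)S_{t_n-s}\nabla\varphi(x)|_2^2\,ds=t_n\big(\Gamma\varphi(x)+o(1)\big).$$
For the remainder, the Gaussian Poincaré inequality and part (a) give
$$\operatorname{Var}\psi(Y_n)\le\mathbb E\int_0^{t_n}\big|G(S_sx_n)S_{t_n-s}\big(\nabla\varphi(Y_n)-\nabla\varphi(x)\big)\big|_2^2\,ds=o(t_n).$$
This proves (4.8).

**Step 5. Proof of (b) and (c).** The martingale $M$ is continuous and bounded on bounded time intervals, so $\langle M\rangle_t\in L^2(\Omega)$. Put $\delta=t/n$ and $\Delta_k=\langle M\rangle_{(k+1)\delta}-\langle M\rangle_{k\delta}$. The Markov property gives $\mathbb E[\Delta_k\mid\mathcal F_{k\delta}]=m_\delta(u_{k\delta})$. By orthogonality and dominated convergence,
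$$\mathbb E\Big(\langle M\rangle_t-\sum_{k<n}m_\delta(u_{k\delta})\Big)^2\le\mathbb E\sum_{k<n}\Delta_k^2\longrightarrow0.$$

Each path of $u$ on $[0,t]$ has compact range in $E$. By (4.8), the sum $\sum_{k<n}m_\delta(u_{k\delta})$ converges almost surely to $\int_0^t\Gamma\varphi(u_s)\,ds$. This identifies the bracket. Itô's formula for the square of the real semimartingale $\varphi(u_t)$ now gives (1.3).

Under (B), $\Gamma\varphi\in C_b(E)$. Then (1.3) says that $\varphi^2\in D(\mathcal K)$ and that (1.2) holds. By polarization, $D(\mathcal K)$ is an algebra.

**Step 6. Proof of (d).** Suppose $\varphi^2\in D(\mathcal K)$. Divide (1.3) by $t$ and let $t\downarrow0$, using the continuity and quadratic growth of $\Gamma\varphi$. We find that $\Gamma\varphi=\mathcal K\varphi^2-2\varphi\mathcal K\varphi$ is bounded.

Choose continuous $1$-periodic functions $\omega$ and $\varrho$ as follows:

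- $\omega$ has mean zero, $\omega(0)=0$, and $\omega=1$ on $[\frac14,\frac12]$;
- $\varrho$ has mean one and is supported in $[\frac14,\frac12]+\mathbb Z$.

Fix $x,h\in E$ and $r\in\mathbb R$, and put
$$x_n=x+r\,\omega(n\,\cdot),\qquad h_n=h\,\varrho(n\,\cdot).$$
These sequences are bounded in $E$ and converge weakly in $H$ to $x$ and $h$. Since $(-A)^{-1/6}$ is compact, they converge in $|\cdot|_-$. By (4.4),
$$\varphi(x_n+h_n)-\varphi(x_n)\to\varphi(x+h)-\varphi(x).$$

Let $K=|x|_\infty+|\varrho|_\infty|h|_\infty$, and choose $r$ with $\gamma_r:=\inf_\xi|g(\xi,r)|-LK>0$. Every point $y$ of the segment from $x_n$ to $x_n+h_n$ satisfies $|y-r|\le K$ on the support of $h_n$. Hence
$$|\langle\nabla\varphi(y),h_n\rangle|\le\Gamma\varphi(y)^{1/2}\,|G(y)^{-1}h_n|_2\le\|\Gamma\varphi\|_\infty^{1/2}K/\gamma_r.$$
Integrate along the segment and let $n\to\infty$. This gives $|\varphi(x+h)-\varphi(x)|\le\|\Gamma\varphi\|_\infty^{1/2}K/\gamma_r$. By hypothesis $\gamma_r$ can be made arbitrarily large, so $\varphi$ is constant. ∎

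## 5. Proof of Theorem 3

Steps 2 and 3 follow Wang's route from a Harnack inequality to hypercontractivity at a large time [W1, W3]. Step 4 uses Lemma 7 to reach arbitrarily small times.

**Step 1. Gaussian integrability.** On $[0,1]$, put
$$Z=Z[G(u)],\qquad\delta=Z_1^*,\qquad v=u-Z,\qquad w=(|v|-\delta)^+\operatorname{sgn}v.$$
Then $|u|\le|w|+2\delta$ everywhere. Where $w\ne0$, the function $u$ has the sign of $w$ and $|u|\ge|w|$. Test $\partial_tv=Av+F(u)$ with $w$. By (D),
$$\frac12\frac d{dt}|w|_2^2\le-\alpha|w|_2^2+(c_0+2|\ell|_\infty\delta)|w|_2.$$
Thus $|u_t|_2\le e^{-\alpha t}|x|_2+C(1+Z_1^*)$ for $t\le1$.

Iterate this over unit intervals, restarting the stochastic convolution each time. By (2.3) and Minkowski's inequality for the resulting geometric sum,
$$|u_t^x|_2\le e^{-\alpha t}|x|_2+\Xi_t,\qquad\|\Xi_t\|_{L^q(\Omega)}\le C\sqrt q\quad(q\ge10),$$
uniformly in $x$ and $t\ge0$. So there is $\varepsilon>0$ such that $V(x)=\exp(\varepsilon|x|_2^2)$ satisfies
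$$P_tV\le C\,V^{2e^{-2\alpha t}}\qquad(t\ge0). \tag{5.1}$$

**Step 2. The invariant measure.** Choose $p_0>\max\{2,\kappa^2\}$ with $2C_H/(p_0-\kappa^2)\le\varepsilon$. For $\varphi\ge0$, Theorem 2 gives $P_1\varphi(y)\le V(y)V(x)(P_1\varphi^{p_0}(x))^{1/p_0}$. Apply $P_t$ in the variable $y$ and use (5.1):
$$P_{t+1}\varphi(y)\le C\,V(y)^{2e^{-2\alpha t}}\,V(x)\,\big(P_1\varphi^{p_0}(x)\big)^{1/p_0}. \tag{5.2}$$

In particular, $P_{t+1}(0,B)\le CP_1(0,B)^{1/p_0}$ for every Borel set $B\subset E$. The measures $P_t(0,\cdot)$, $t\ge1$, are therefore tight in $E$. The Krylov–Bogoliubov theorem gives an invariant probability measure $\mu$.

By Theorem 2, for each $t>0$ the measures $P_t(x,\cdot)$, $x\in E$, are mutually equivalent. Hence they are equivalent to $\mu$. By Doob's theorem [DZ, Theorem 4.2.1], this implies that $\mu$ is unique and that $P_t\varphi\to\mu(\varphi)$ pointwise as $t\to\infty$, for every bounded Borel $\varphi$. Applying this to $V\wedge n$ and using (5.1) gives $\mu(V)<\infty$.

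**Step 3. Hypercontractivity at a large time.** Divide (5.2) by $V(x)$ and integrate against $\mu(dx)$. Jensen's inequality gives
$$|P_{t+1}\varphi|\le C\,V^{2e^{-2\alpha t}}\|\varphi\|_{p_0}.$$
So $P_{t_0}:L^{p_0}(\mu)\to L^{2p_0}(\mu)$ is bounded for some $t_0$. Riesz–Thorin interpolation with the $L^1$ contraction shows that $P_{t_0}:L^{r_0}\to L^2$ is bounded for some $r_0\in(1,2)$.

We use the following observation twice:
$$\text{if }t>0\text{ and }\|P_t\|_{r\to2}<\infty\text{ for some }r<2,\text{ then }P_t\text{ is compact on }L^2(\mu). \tag{5.3}$$
Indeed, since $P_t(x,\cdot)\ll\mu$, the operator $P_t$ maps weak-$*$ convergent sequences in $L^\infty$ to boundedly pointwise convergent ones. So it maps balls of $L^\infty$ to compact subsets of $L^2$. If $\|\varphi\|_2\le1$, then $\|\varphi1_{\{|\varphi|>N\}}\|_r\le N^{1-2/r}$. Hence the image of the unit ball of $L^2$ is totally bounded.

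Let $\Pi\varphi=\mu(\varphi)$. By Step 2, $P_t-\Pi\to0$ strongly on $L^2$. Since $P_{t_0}$ is compact,
$$\|P_{t+2t_0}-\Pi\|_{r_0\to2}\le\|(P_t-\Pi)P_{t_0}\|_{2\to2}\,\|P_{t_0}\|_{r_0\to2}\longrightarrow0.$$
Fix $T\ge1$ such that
$$\|P_T-\Pi\|_{r_0\to2}^2\le r_0-1. \tag{5.4}$$

The convexity inequality of Ricard and Xu [RX] states that $\mu(\varphi)^2+(r-1)\|\varphi-\mu(\varphi)\|_r^2\le\|\varphi\|_r^2$ for $1<r\le2$. Therefore
$$\|P_T\varphi\|_2^2=\mu(\varphi)^2+\|(P_T-\Pi)(\varphi-\mu(\varphi))\|_2^2\le\|\varphi\|_{r_0}^2.$$

**Step 4. Hypercontractivity at all times.** Take $p$ and $c$ from Lemma 7 for this $T$. Define
$$T_k=\frac T{(1+c)^k},\qquad\frac1{r_k}-\frac12=\frac1{(2p-1)^k}\Big(\frac1{r_0}-\frac12\Big).$$
We claim that
$$\|P_{T_k}\|_{r_k\to2}\le1\qquad(k\ge0). \tag{5.5}$$

The case $k=0$ is Step 3. Assume (5.5) for $k$, and integrate Lemma 7 with $\tau=T_{k+1}$ against $\mu$. For $\varphi\ge0$,
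$$\|P_{T_{k+1}}\varphi\|_{2p}^{2p}\le\|P_{T_k}\varphi^p\|_2^2\le\|\varphi\|_{pr_k}^{2p}.$$
Thus $\|P_{T_{k+1}}\|_{pr_k\to2p}\le1$. Interpolate this bound, with weight $\vartheta=p/(2p-1)$, against the $L^1$ contraction. Since
$$1-\vartheta+\frac\vartheta{2p}=\frac12,\qquad1-\vartheta+\frac\vartheta{pr_k}=\frac1{r_{k+1}},$$
we obtain (5.5) for $k+1$. As $T_k\to0$, part (a) follows from (5.5) and (5.3).

**Step 5. An energy estimate.** The domain $D(\mathcal K)$ is invariant under $P_t$, and $\mu(\mathcal K\psi)=0$ for all $\psi\in D(\mathcal K)$. Theorem 1(c) therefore gives
$$\frac d{dt}\|P_t\psi\|_2^2=-\mu(\Gamma P_t\psi)\qquad(\psi\in D(\mathcal K)). \tag{5.6}$$

Let $\varphi\in C_b^1(E)$, $h\in E$ and $0<s\le T+1$. Integrate $D\varphi$ along the segment from $u_s^x$ to $u_s^{x+\epsilon h}$. The Cauchy–Schwarz inequality, (2.7) and bounded convergence give
$$\limsup_{\epsilon\downarrow0}\frac{|P_s\varphi(x+\epsilon h)-P_s\varphi(x)|}\epsilon\le Cs^{-1/4}|h|_2\,\big(P_s|D\varphi|_{E^*}^2(x)\big)^{1/2}.$$
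The quotients themselves are bounded by $Cs^{-1/4}|h|_2\sup|D\varphi|_{E^*}$.

For $0<\delta\le1$, the function $\varphi_\delta=\delta^{-1}\int_0^\delta P_r\varphi\,dr$ belongs to $D(\mathcal K)$. Fatou's lemma and Jensen's inequality give, for $s\le T$,
$$|\nabla P_s\varphi_\delta|_2^2\le Cs^{-1/2}\,\frac1\delta\int_0^\delta P_{s+r}|D\varphi|_{E^*}^2\,dr.$$
By (B) and the invariance of $\mu$, $\mu(\Gamma P_s\varphi_\delta)\le Cs^{-1/2}\mathcal E(\varphi)$. Integrate (5.6) and let $\delta\to0$:
$$\|\varphi\|_2^2-\|P_t\varphi\|_2^2\le C\sqrt t\,\mathcal E(\varphi)\qquad(t\le T). \tag{5.7}$$

**Step 6. Proof of (b), (c) and (d).** If $\mu(\varphi)=0$, then (5.4) gives $\|P_T\varphi\|_2^2\le(r_0-1)\|\varphi\|_2^2$. Since $r_0<2$, estimate (5.7) yields the Poincaré inequality. Because $\|\varphi\|_r\ge|\mu(\varphi)|$, this also covers the second inequality in (1.4) for $r\le r_0$.

Now let $r_k<r\le r_{k+1}$. By (5.5) and (5.7),
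$$\|\varphi\|_2^2-\|\varphi\|_r^2\le\|\varphi\|_2^2-\|P_{T_k}\varphi\|_2^2\le C(1+c)^{-k/2}\,\mathcal E(\varphi).$$
Also $2-r\ge2-r_{k+1}\ge c'(2p-1)^{-k}$ for some $c'>0$. This proves (b), with
$$\theta=\frac{\log(1+c)}{2\log(2p-1)}.$$

For $\psi\in D(\mathcal K)$ we have $\Gamma\psi\ge\beta^2|\nabla\psi|_1^2=\beta^2|D\psi|_{E^*}^2$. So (5.6) and the Poincaré inequality give
$$\frac d{dt}\operatorname{Var}_\mu(P_t\psi)\le-\frac{\beta^2}\rho\operatorname{Var}_\mu(P_t\psi).$$
Since $D(\mathcal K)$ is dense in $L^2(\mu)$, the decay estimate in (c) follows. A $C_0$-semigroup that is compact at every positive time has a generator with compact resolvent. This completes (c).

Finally, let $(\varphi_n)$ be a sequence in the set in (d). By (a) and a diagonal argument, we may assume that $(P_{T_k}\varphi_n)_n$ converges in $L^2(\mu)$ for every $k$. Applying (5.7) to $\varphi_n-\varphi_m$ gives
$$\limsup_{n,m\to\infty}\|\varphi_n-\varphi_m\|_2^2\le4C\sqrt{T_k}\qquad\text{for every }k.$$
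So the sequence is Cauchy in $L^2(\mu)$. ∎
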